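# Sharp error bounds and a Navier–Stokes derivation for the fractionally damped wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke, Netz and Zendehroud derived a wave equation with damping of order 3/2 as the limit $\varepsilon\to0$ of a membrane coupled to a scalar diffusion equation. We determine the error in their theorem up to constants, for all times and all degrees of horizontal regularity. If the fluid starts at rest, the membrane motion converges in operator norm at the sharp rate $\varepsilon^2(t^{-2}+t^{-1/2})$. We then extend the convergence theorem to Leray–Hopf solutions of the Navier–Stokes equations below a flat membrane. The extension holds when a boundary-layer Reynolds number stays bounded, and in three dimensions this condition is optimal. The sharp rate in this case is $\varepsilon^{1/2}$.

## 1. Introduction

### 1.1 Known results

Let $\Sigma=\mathbb R^m\times(\mathbb R/\ell\mathbb Z)^n$ with $m+n=d-1\ge1$, and let $\Omega=\Sigma\times\mathbb R_-$, where $\mathbb R_-=(-\infty,0)$. Mielke, Netz and Zendehroud [MNZ] model longitudinal waves in a membrane on a viscous fluid by
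$$
\ddot U=\Delta_xU-\partial_zv|_{z=0},\qquad \dot U=v|_{z=0},\qquad \dot v=\varepsilon^2\Delta_xv+\partial_z^2v. \tag{1.1}
$$
For $\varepsilon=0$, $\dot U(0)=0$ and $v(0)=0$, eliminating $v$ gives
$$
\ddot U(t)+\int_0^t\frac{\ddot U(\tau)}{\sqrt{\pi(t-\tau)}}\,d\tau=\Delta_xU(t). \tag{1.2}
$$
With $V=\dot U$, system (1.1) defines a semigroup $S_\varepsilon(t)$ acting on
$$w=(U,V,v)\in\mathbf H=H^1(\Sigma)\times L^2(\Sigma)\times L^2(\Omega).$$
The main theorem of [MNZ, Section 3] states that $S_\varepsilon(t)\to S_0(t)$ strongly and that
$$
\|S_\varepsilon(t)w_0-S_0(t)w_0\|_{\mathbf H}\le \varepsilon\sqrt t\,(2.3+t)^2\big(\|w_0\|_{\mathbf H}+\|\nabla_xw_0\|_{\mathbf H}\big). \tag{1.3}
$$
To my knowledge this is the best previous result on the limit.

For incompressible fluids, dispersion relations are studied in [KN], and a fractional wave equation is derived formally in [KSSN]. Chueshov [C] proved well-posedness and the existence of an attractor for a Stokes fluid in a bounded domain coupled to in-plane motions of a plate, at fixed parameters. In their outlook, the authors of [MNZ] ask under what conditions their scaling and the fractional damping persist for a Navier–Stokes fluid. They also note that experimental parameters give $\varepsilon=10$, which is not small.

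### 1.2 Sharp bounds for the scalar model

Put $\mathbf H^s=(1-\Delta_x)^{-s/2}\mathbf H$. Constants in $\lesssim$ and $\asymp$ depend only on $\Sigma$ and $s$.

**Theorem 1.** *Let $\chi=0$ if $\Sigma$ is compact and $\chi=1$ otherwise. For $s\ge0$, $0<\varepsilon\le1$ and $t>0$,*
$$
\|S_\varepsilon(t)-S_0(t)\|_{\mathbf H^s\to\mathbf H}\asymp \min\{1,\varepsilon^2t\}^{\min\{s,2\}/2}+\chi\,\varepsilon^2\min\{t,t^{1/4}\}.
$$

In particular, the factor $(2.3+t)^2$ in (1.3) can be replaced by a constant. For $s>0$ the error tends to zero exactly when $\varepsilon^2t\to0$, whereas (1.3) requires $t\ll\varepsilon^{-2/5}$.

The membrane itself is approximated much better. Let $M_\varepsilon(t)(U_0,V_0)$ be the first two components of $S_\varepsilon(t)(U_0,V_0,0)$. Let $\|\cdot\|_{\rm en}$ be the operator norm associated with the energy seminorm $(\|\nabla U\|^2+\|V\|^2)^{1/2}$. Unlabelled norms of functions are $L^2$ norms.

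**Theorem 2.** *For all $\varepsilon>0$ and $t>0$,*
$$
\|M_\varepsilon(t)-M_0(t)\|_{\rm en}\lesssim\varepsilon^2\,(t^{-2}+t^{-1/2}), \tag{1.4}
$$
$$
\|M_\varepsilon(t)-M_0(t)\|_{H^2\times H^1\to H^1\times L^2}\lesssim\varepsilon^2. \tag{1.5}
$$
*If $\Sigma$ is noncompact, the reverse of (1.4) holds for $t\ge\max\{\varepsilon,\varepsilon^4\}$.*

For the remaining times, (1.4) is no better than the trivial bound by a constant. Estimate (1.4) needs neither extra regularity nor small $\varepsilon$. It therefore justifies (1.2) for $t\gg\varepsilon^4$ even when $\varepsilon=10$.

### 1.3 The Navier–Stokes fluid

Let $d\in\{2,3\}$, $\nabla_\varepsilon=(\varepsilon\nabla_x,\partial_z)$ and $\Delta_\varepsilon=\nabla_\varepsilon\cdot\nabla_\varepsilon$. Let $\mathcal L=\nu\Delta_x+(1-\nu)\nabla_x\operatorname{div}_x$ be the Lamé operator, with $0<\nu\le1$ fixed. As in [C], the membrane is flat and has an in-plane displacement $U\in\mathbb R^{d-1}$. In the scaling of [MNZ], the velocity $\mathbf u=(\mathbf u_h,u_d)$ satisfies
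$$
\begin{gathered}
\partial_t\mathbf u+R\,(\mathbf u\cdot\nabla_\varepsilon)\mathbf u+\nabla_\varepsilon p=\Delta_\varepsilon\mathbf u,\qquad \nabla_\varepsilon\cdot\mathbf u=0,\\
\mathbf u|_{z=0}=(\dot U,0),\qquad \ddot U=\mathcal LU-\partial_z\mathbf u_h|_{z=0}.
\end{gathered}\tag{1.6}
$$
Here $R\ge0$ is the Reynolds number formed with the velocity amplitude and the vertical length scale. Leray–Hopf solutions $y=(U,\dot U,\mathbf u)$ are defined and constructed in Section 4.1.

In this setting $S_0$ denotes the vector version of the limit semigroup, with $\mathcal L$ in place of $\Delta_x$ in (1.1) and (1.2). Its fluid component $v$ is horizontal and is identified with $(v,0)$. For $d=2$ it is exactly the semigroup of [MNZ].

**Theorem 3.** *Let $T>0$ and $w(t)=S_0(t)w_0$.*

**(a) Convergence.** *As $\varepsilon\to0$, let $y^\varepsilon$ be any Leray–Hopf solutions with Reynolds numbers $R_\varepsilon$ and $y^\varepsilon(0)\to w_0$ in $\mathbf H$. Assume either that $R_\varepsilon$ is bounded and $w_0\in\mathbf H^1$, or that $R_\varepsilon\to0$ and $w_0\in\mathbf H$. Then*
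$$\sup_{t\le T}\|y^\varepsilon(t)-w(t)\|_{\mathbf H}\to0.$$

**(b) Sharp rate.** *Let $y^\varepsilon(0)=w_0=(U_0,0,0)$ with $U_0\in H^5(\Sigma)$. There is $C$, independent of $\varepsilon\in(0,1]$ and $R\ge0$, such that*
$$\sup_{t\le T}\|y^\varepsilon(t)-w(t)\|_{\mathbf H}\le Ce^{CR^2}\sqrt\varepsilon .$$
*If $\operatorname{div}U_0\ne0$, the left side is at least $c\sqrt\varepsilon$ for some $c>0$ and all small $\varepsilon$.*

**(c) Sharp threshold.** *Let $\Sigma=(\mathbb R/\ell\mathbb Z)^2$ and $w_0=(0,e_1,0)$. For any sequences $\varepsilon_j\to0$ and $R_j\to\infty$, there are Leray–Hopf solutions $y^j$ with $y^j(0)\to w_0$ in $\mathbf H$ and*
$$\liminf_j\|y^j-w\|_{L^2(0,T;\mathbf H)}>0.$$

This answers the question of [MNZ] for a flat, linearly elastic membrane with the coupling (1.6). Transverse deflections and nonlinear elasticity are not treated. Part (c) concerns the full state, not the membrane alone.

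## 2. Fourier–Laplace representation

Take the Fourier transform in $x$, and put $k=|\xi|$ and $a=\varepsilon^2k^2$. The generator of (1.1) becomes
$$
A_{k,a}(U,V,v)=(V,\,-k^2U-v'(0),\,v''-av),\qquad v\in H^2(\mathbb R_-),\quad v(0)=V.
$$
It is dissipative for $|w|_k^2=k^2|U|^2+|V|^2+\|v\|^2$, and $S_\varepsilon(t)$ is the multiplier with symbol $e^{tA_{k,a}}$. The fibre norm of $\mathbf H$ is $(|U|^2+|w|_k^2)^{1/2}$.

Changing $k$ or $a$ is a bounded perturbation, so the symbol is norm continuous. Operator norms are therefore suprema over the frequencies that occur. These fill $[0,\infty)$ if $\Sigma$ is noncompact, and they always include $(2\pi/\ell)\mathbb N$. The frequency $k=0$ produces no error, so we assume $k>0$.

Let hats denote Laplace transforms in time, and set
$$
\gamma=\sqrt{\lambda+a},\qquad q=\lambda+k^2/\lambda,\qquad Z_a=q+\gamma,
$$
with the principal square root. Multiplying $\gamma^2\hat v-\hat v''=v_0$ by $e^{\gamma z}$ and integrating gives $\hat v'(0)=\gamma\hat V-\int e^{\gamma z}v_0\,dz$. Hence
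$$
\hat V=\frac1{Z_a}\Big(V_0-\frac{k^2U_0}\lambda+\int_{-\infty}^0e^{\gamma z}v_0\,dz\Big),\qquad \hat U=\frac{U_0+\hat V}\lambda. \tag{2.1}
$$
In the variables $(kU,V)$, the symbol $G(t)$ of $M_\varepsilon(t)-M_0(t)$ thus satisfies
$$
\hat G=\delta\begin{pmatrix}k/\lambda\\1\end{pmatrix}\begin{pmatrix}-k/\lambda&1\end{pmatrix},\qquad
\delta=\frac1{Z_a}-\frac1{Z_0}=\frac{-a}{(\gamma+\sqrt\lambda)Z_aZ_0}. \tag{2.2}
$$

Put $\vartheta(r)=\min\{r,\sqrt r\}$ and
$$\mathcal G=\{\lambda\ne0:\operatorname{Re}\lambda\ge-\vartheta(|\operatorname{Im}\lambda|)/12\}.$$

**Lemma 4.** *For $\lambda\in\mathcal G$, $r=|\lambda|$, $a\ge0$ and $k>0$, we have $\operatorname{Re}\gamma\gtrsim r^{1/2}$ and*
$$
|Z_a|\gtrsim r^{1/2}+|q|\ge W(r):=r^{1/2}+|r-k|(1+k/r).
$$
*Consequently $|\delta|\lesssim ar^{-1/2}W^{-2}$. If $k\le1$, then also $rW\ge\max\{r^{3/2},k^2\}$.*

*Proof.* On $\mathcal G$ we have $|\arg(\lambda+a)|\le2\pi/3$ and $|\lambda+a|\ge\max\{r/2,|\operatorname{Im}\lambda|\}$. So $\operatorname{Re}\gamma\ge|\gamma|/2\gtrsim r^{1/2}$.

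If $\operatorname{Re}\lambda\ge0$, then $\operatorname{Re}q\ge0$. Otherwise, since $k^2/r\le r+|q|$,
$$
-\operatorname{Re}q=\frac{|\operatorname{Re}\lambda|}{r}\Big(r+\frac{k^2}r\Big)\le2|\operatorname{Re}\lambda|+\frac{|q|}{12}\le\frac{|\gamma|}6+\frac{|q|}{12}.
$$
Using $|q|\le|Z_a|+|\gamma|$, we obtain in both cases
$$|Z_a|\ge\operatorname{Re}Z_a\ge|\gamma|/4-|Z_a|/12.$$
Thus $|\gamma|\le5|Z_a|$ and $|q|\le6|Z_a|$. Since $|q|\ge|r-k^2/r|$, the bounds on $Z_a$ and $\delta$ follow.

Finally, $rW=r^{3/2}+|r^2-k^2|$. For $k\le1$ this is at least $k^2$: use $r^{3/2}\ge r^2$ if $r\le1$, and $r^{3/2}\ge1$ otherwise. ∎

## 3. Proofs of Theorems 1 and 2

### 3.1 Upper bounds in Theorem 2

By Lemma 4, $|\hat G|\lesssim\varepsilon^2g(r)$ on $\mathcal G$, where
$$
g(r)=\frac{k^2(1+k/r)^2}{r^{1/2}W^2}\lesssim
\begin{cases}r^{-1/2}\min\{1,k^2/r^2\},&|r-k|\ge k/2,\\ k^{3/2}(k^{1/2}+|r-k|)^{-2},&|r-k|<k/2.\end{cases}
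$$
In particular, $\hat G$ is $O(r^{-1/2})$ at zero and $O(r^{-5/2})$ at infinity. We may therefore move the inversion contour to $\partial\mathcal G$. There $|e^{\lambda t}|\le e^{-ct\vartheta(r)}$ and $|d\lambda|\lesssim dr$. The integral of $g$ over $|r-k|<k/2$ is $\lesssim k$. So, for some $c>0$,
$$
|G(t)|\lesssim\varepsilon^2\Big(\int_0^\infty e^{-ct\vartheta(r)}r^{-1/2}\min\{1,k^2/r^2\}\,dr+ke^{-ct\vartheta(k)}\Big). \tag{3.1}
$$
Uniformly in $k$, the first term in brackets is $\lesssim t^{-1/2}+t^{-1}$, and the second is $\lesssim t^{-1}+t^{-2}$. This proves (1.4).

Dropping the exponentials in (3.1) gives $|G(t)|\lesssim\varepsilon^2(k^{1/2}+k)$. This yields (1.5), except for the contribution of $V_0$ to $U$ when $k\le1$. That contribution has transform $V_0\delta/\lambda$. By the last part of Lemma 4, the same contour bounds it by a constant times
$$
\varepsilon^2|V_0|\int_0^\infty\frac{k^2r^{1/2}}{(r^{3/2}+k^2)^2}\,dr=\tfrac23\varepsilon^2|V_0|.
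$$
This proves (1.5).

### 3.2 Upper bound in Theorem 1

In the norm $|\cdot|_k$, both semigroups are contractions and $A_{k,a}-A_{k,0}$ has norm $a$. Duhamel's formula gives
$$
|(e^{tA_{k,a}}-e^{tA_{k,0}})w_0|_k\le\min\{2,at\}\,|w_0|_k. \tag{3.2}
$$
Moreover, taking the supremum over the frequencies that occur,
$$
\sup_k\,(1+k^2)^{-s/2}\min\{1,\varepsilon^2k^2t\}\asymp\min\{1,\varepsilon^2t\}^{\min\{s,2\}/2}. \tag{3.3}
$$
The supremum is attained up to a constant at $k\asymp\max\{1,(\varepsilon^2t)^{-1/2}\}$ if $s\le2$, and at $k\asymp1$ if $s\ge2$.

When $k$ is bounded below, $|\cdot|_k$ is equivalent to the fibre norm of $\mathbf H$. This settles compact $\Sigma$. For noncompact $\Sigma$ it remains to bound the error in $U$ for $k\le1$.

If $t\le1$, integrate the bound (3.2) for $V$ in time. This gives an error of at most $\varepsilon^2t|w_0|_k$.

If $t\ge1$, the data $U_0,V_0$ contribute $\lesssim\varepsilon^2(|U_0|+|V_0|)$ by Section 3.1. For $v_0$, Lemma 4 gives
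$$
\|e^{\gamma z}\|\lesssim r^{-1/4},\qquad \|e^{\gamma z}-e^{\sqrt\lambda z}\|\lesssim|\gamma-\sqrt\lambda|\,r^{-3/4}\lesssim ar^{-5/4}.
$$
Using $W\ge r^{1/2}$ and $rW\ge k^2$, we obtain
$$
\Big\|\frac{e^{\gamma z}}{\lambda Z_a}-\frac{e^{\sqrt\lambda z}}{\lambda Z_0}\Big\|\lesssim\frac{ar^{-5/4}}{rW}\le\varepsilon^2r^{-5/4}.
$$
Inverting (2.1) on the line $\operatorname{Re}\lambda=1/t$ bounds this contribution by a constant times $\varepsilon^2t^{1/4}\|v_0\|$. The upper bound follows.

### 3.3 Lower bounds

**Data deep in the fluid.** Take $\zeta\in C_c^\infty(\mathbb R_-)$ with $\|\zeta\|=1$, and let $\psi_L=(0,0,L^{-1/2}\zeta(z/L))$. As $L\to\infty$, we have $(A_{k,a}+a)\psi_L\to0$, and hence $e^{tA_{k,a}}\psi_L-e^{-at}\psi_L\to0$. This also holds for $a=0$.

So $e^{tA_{k,a}}-e^{tA_{k,0}}$ has norm at least $1-e^{-at}$. With (3.3), this gives the first term of the lower bound in Theorem 1. That term dominates the second when $t\le1$.

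From now on $\Sigma$ is noncompact, so we may choose any $k>0$.

**Short times.** We claim that there is $t_0\in(0,1]$ such that the left side of (1.4) is $\gtrsim\varepsilon^2t^{-2}$ for $\varepsilon\le t\le t_0$.

Take $k=t^{-2}$ and $\alpha=\varepsilon^2t^{-2}\in(0,1]$, so that $a=\alpha k$. By (2.2),
$$
J:=\frac1\alpha\begin{pmatrix}i&1\end{pmatrix}G(t)\begin{pmatrix}-i\\1\end{pmatrix}
=\frac{-1}{2\pi i}\int_{\operatorname{Re}\lambda=\sqrt k}\frac{k(1+ik/\lambda)^2e^{\lambda t}}{(\gamma+\sqrt\lambda)Z_aZ_0}\,d\lambda .
$$
Since $q=(1+ik/\lambda)(\lambda-ik)$, Lemma 4 bounds the integrand by a constant times $kr^{-1/2}|\lambda-ik|^{-2}$. The part $|\operatorname{Im}\lambda|\le k/2$ therefore contributes $O(k^{-1/2})$. On the rest, substitute $\lambda=ik+\sqrt k\,\mu$. The new integrand is $O(|\mu|^{-2})$ uniformly.

Consider any sequence with $t\to0$ and $\alpha\to\alpha_*\in[0,1]$, and put $\gamma_*=\sqrt{i+\alpha_*}$. Then $Z_a/\sqrt k\to2\mu+\gamma_*$, and dominated convergence gives
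$$
e^{-ikt}J\to\frac{-1}{\gamma_*+\sqrt i}\cdot\frac1{2\pi i}\int_{\operatorname{Re}\mu=1}\frac{4e^\mu\,d\mu}{(2\mu+\gamma_*)(2\mu+\sqrt i)}
=\frac{-1}{\gamma_*+\sqrt i}\int_0^1e^{-(\tau\gamma_*+(1-\tau)\sqrt i)/2}\,d\tau .
$$
The last exponent has modulus less than one, so the integrand has positive real part and the limit is nonzero. The claim follows by compactness of $[0,1]$.

**Long times.** Let $t\ge\max\{t_0,\varepsilon^4\}$. For a small constant $\kappa\in(0,t_0^{3/2}]$, put
$$
k^2=\kappa t^{-3/2}\le1,\qquad \sigma=t^{-1/2},\qquad h=at=\kappa\varepsilon^2t^{-1/2}\le\kappa .
$$
With $\lambda=\mu/t$ we have $\lambda Z_a=t^{-3/2}D$, where $D=\sigma\mu^2+\mu\sqrt{\mu+h}+\kappa$. Define
$$
I_1=\frac1{2\pi i}\int_{\operatorname{Re}\mu=1}\frac{e^\mu\,d\mu}{\mu D},\qquad
I_2=\frac1{2\pi i}\int_{\operatorname{Re}\mu=1}\frac{e^\mu\,d\mu}{(1+\sqrt{\mu+h})D}.
$$
By (2.1), the datum $(1,0,0)$ gives $U(t)=1-\kappa I_1$. The unit datum $(0,0,\sqrt2\,t^{-1/4}e^{z/\sqrt t})$ gives $U(t)=\sqrt2\,t^{3/4}I_2$. The limit system corresponds to $h=0$.

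On the line of integration,
$$|D|\ge|\mu|\operatorname{Re}(D/\mu)\gtrsim|\mu|^{3/2}.$$
Hence $\partial_hI_1$ and $\partial_hI_2$ are continuous in $(\sigma,h,\kappa)\in[0,\infty)^3$. Put $F=(\sigma\mu+\sqrt\mu)^{-1}$ and $F_1=(1+\sqrt\mu)^{-1}$. At $h=\kappa=0$, the two derivatives are the inverse Laplace transforms, at time one, of
$$
-\tfrac12\mu^{-5/2}F^2\qquad\text{and}\qquad-\tfrac12\mu^{-3/2}FF_1(F+F_1).
$$

For $\eta>0$, the function $e^{-\eta\sqrt\mu}$ is the transform of $\eta(4\pi\tau^3)^{-1/2}e^{-\eta^2/(4\tau)}>0$. Also
$$F=\int_0^\infty e^{-\eta\sigma\mu}e^{-\eta\sqrt\mu}\,d\eta,\qquad F_1=\int_0^\infty e^{-\eta}e^{-\eta\sqrt\mu}\,d\eta.$$
So $F$ and $F_1$ are transforms of positive functions, as are negative powers of $\mu$. Both derivatives are therefore strictly negative at $h=\kappa=0$.

By compactness we can fix $\kappa,c>0$ such that $\partial_hI_j\le-c$ for $j=1,2$, $0\le\sigma\le t_0^{-1/2}$ and $0\le h\le\kappa$. Then $|I_j(h)-I_j(0)|\gtrsim\varepsilon^2t^{-1/2}$.

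For $j=1$, this and the short-time bound prove the reverse of (1.4). For $j=2$, it gives the lower bound $\varepsilon^2t^{1/4}$ in Theorem 1 for $t\ge1$. Theorems 1 and 2 are proved. ∎

## 4. Proof of Theorem 3

We use the relative energy method of weak–strong uniqueness [S]. The comparison field is obtained by cutting off a potential, as in [K].

The vector semigroup $S_0$ acts by $e^{tA_{k,0}}$ on components parallel to $\xi$ and by $e^{tA_{\sqrt\nu k,0}}$ on those orthogonal to $\xi$. It commutes with Fourier cutoffs and $x$-derivatives. Its energy identity gives $\partial_zv\in L^2((0,\infty)\times\Omega)$ for all data in $\mathbf H$.

### 4.1 Leray–Hopf solutions

Write $\operatorname{tr}\phi=\phi_h|_{z=0}$, and define
$$
\mathcal V=\{\phi\in H^1(\Omega)^d:\nabla_\varepsilon\cdot\phi=0,\ \phi_d|_{z=0}=0\},\qquad
\mathcal W=\{\phi\in\mathcal V:\operatorname{tr}\phi\in H^1(\Sigma)\}.
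$$
Let $L^2_\sigma$ be the $L^2$ closure of $\mathcal V$, and let $\mathbf H_\varepsilon=H^1\times L^2\times L^2_\sigma$, with the norm of $\mathbf H$. Set
$$
\mathfrak a(U,P)=\nu\langle\nabla U,\nabla P\rangle+(1-\nu)\langle\operatorname{div}U,\operatorname{div}P\rangle,\qquad
|y|_E^2=\mathfrak a(U,U)+\|V\|^2+\|\mathbf u\|^2 .
$$
On $\mathcal V$, the form $B(f,g,h)=\int_\Omega(f\cdot\nabla_\varepsilon)g\cdot h$ is continuous and antisymmetric in $(g,h)$.

A *Leray–Hopf solution* is a weakly continuous map $y=(U,V,\mathbf u):[0,\infty)\to\mathbf H_\varepsilon$ with the following properties for every $t>0$. First, $\mathbf u\in L^2(0,t;\mathcal V)$ and $\dot U=V=\operatorname{tr}\mathbf u$ almost everywhere. Second,
$$
\tfrac12|y(t)|_E^2+\int_0^t\|\nabla_\varepsilon\mathbf u\|^2\le\tfrac12|y(0)|_E^2. \tag{4.1}
$$
Third, for all $\phi\in C([0,t];\mathcal W)$ with $(\operatorname{tr}\phi,\phi)\in C^1([0,t];L^2\times L^2)$,
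$$
\begin{aligned}
\big[\langle\mathbf u,\phi\rangle+\langle V,\operatorname{tr}\phi\rangle\big]_0^t=\int_0^t\Big(&\langle\mathbf u,\dot\phi\rangle+\langle V,\partial_t\operatorname{tr}\phi\rangle-\mathfrak a(U,\operatorname{tr}\phi)\\
&-\langle\nabla_\varepsilon\mathbf u,\nabla_\varepsilon\phi\rangle-RB(\mathbf u,\mathbf u,\phi)\Big).
\end{aligned}\tag{4.2}
$$

**Lemma 5.** *Every datum $(U_0,V_0,\mathbf u_0)\in\mathbf H_\varepsilon$ has a Leray–Hopf solution.*

*Proof.* We use the Galerkin method. Mollification in $x$ shows that $\mathcal W$ is dense in $\mathcal V$. For $f\in C_c^\infty(\Sigma)^{d-1}$ and $\Psi=f(x)ze^{Lz}$, the field $(\partial_z\Psi,-\varepsilon\operatorname{div}_x\Psi)\in\mathcal W$ has trace $f$ and tends to zero in $L^2$ as $L\to\infty$. Hence the pairs $(\operatorname{tr}\phi,\phi)$, $\phi\in\mathcal W$, are dense in $L^2\times L^2_\sigma$.

Choose increasing finite-dimensional spaces $\mathcal W_j$ with dense union in $\mathcal W$. Solve (4.2) in $\mathcal W_j$, with $V^j=\operatorname{tr}\mathbf u^j$ and $U^j=U_0+\int_0^tV^j$. Take as initial value the orthogonal projection of $(V_0,\mathbf u_0)$ onto the corresponding pairs. These ordinary differential equations satisfy (4.1) with equality, so their solutions are global.

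The energy bound and the Gagliardo–Nirenberg inequality bound $\mathbf u^j\otimes\mathbf u^j$ in $L^{4/3}(0,T;L^2)$. For each fixed Galerkin test field $\phi$, the functions $\langle\mathbf u^j,\phi\rangle+\langle V^j,\operatorname{tr}\phi\rangle$ are therefore equicontinuous. Along a subsequence, $y^j(t)$ converges weakly for every $t$ to a weakly continuous limit $y(t)$, and $\mathbf u^j\rightharpoonup\mathbf u$ in $L^2(0,T;\mathcal V)$ for every $T$.

Rellich's theorem and interpolation with the $L^2(0,T;H^1)$ bound give strong convergence in $L^2(0,T;L^2_{\rm loc})$. Thus $\mathbf u^j\otimes\mathbf u^j\rightharpoonup\mathbf u\otimes\mathbf u$. We obtain (4.1) by lower semicontinuity, and (4.2) for time-independent $\phi\in\mathcal W$. The product rule and mollification in time give the general case. ∎

### 4.2 A stability estimate

Call a limit solution $w=(P,\dot P,v)=S_0(\cdot)w_0$ *regular* if $w\in C^1([0,\infty);\mathbf H^3)$. Write $\|\cdot\|_{(s)}$ for the norm of $H^s_xL^2_z$. Since $\partial_z^2v=\dot v$, the functions $v,\dot v,\partial_zv$ are then continuous in time in $\|\cdot\|_{(3)}$.

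Define $K_\varepsilon f=\varepsilon e^{\varepsilon z}\int_0^zf\,dz'$ and
$$
\omega_\varepsilon=\varepsilon+\sup_{t\le T}\sum_{f\in\{v,\dot v,\partial_zv\}}\Big(\|(1-e^{\varepsilon z})f\|_{(3)}+\|K_\varepsilon f\|_{(3)}\Big).
$$
Write $K_\varepsilon f=(\varepsilon ze^{\varepsilon z})\,z^{-1}\int_0^zf$. Hardy's inequality and dominated convergence show that the operators $K_\varepsilon$ are uniformly bounded and tend strongly to zero. The same holds for multiplication by $1-e^{\varepsilon z}$. Such convergence is uniform on compact sets, so $\omega_\varepsilon\to0$.

**Proposition 6.** *Let $w$ be regular, let $0<\varepsilon\le1$, and let $y$ be a Leray–Hopf solution. Then*
$$
\sup_{t\le T}\|y-w\|_{\mathbf H}\le C_T\big(\|y(0)-w_0\|_{\mathbf H}+C_w(1+R)\omega_\varepsilon\big)\exp\Big(R^2\!\int_0^T\!\|v\|_\infty^2\,dt+C_wR^2\omega_\varepsilon^2\Big). \tag{4.3}
$$
*The constants are independent of $\varepsilon$, $R$ and $y$, and $C_T$ is also independent of $w$.*

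*Proof.* Put $\Psi=e^{\varepsilon z}\int_0^zv\,dz'$ and $\Phi=(\partial_z\Psi,-\varepsilon\operatorname{div}_x\Psi)$. Then $\nabla_\varepsilon\cdot\Phi=0$ and $\Phi|_{z=0}=(\dot P,0)$. Moreover,
$$
\Phi=(v,0)+\mathbf r,\qquad \mathbf r=\big((e^{\varepsilon z}-1)v+K_\varepsilon v,\ -\operatorname{div}_xK_\varepsilon v\big).
$$
We have $\partial_zK_\varepsilon v=\varepsilon(K_\varepsilon v+e^{\varepsilon z}v)$, and $H^2_xH^1_z\subset L^\infty$ because $d\le3$. Therefore
$$
\|\mathbf r\|_{(2)}+\|\dot{\mathbf r}\|_{(2)}+\|\partial_z\mathbf r\|_{(2)}+\|\mathbf r\|_\infty\le C_w\omega_\varepsilon. \tag{4.4}
$$
In particular, $\Phi$ is admissible in (4.2).

For $\phi\in\mathcal V$ define the residual
$$
\rho(\phi)=\langle\dot\Phi,\phi\rangle+\langle\ddot P-\mathcal LP,\operatorname{tr}\phi\rangle+\langle\nabla_\varepsilon\Phi,\nabla_\varepsilon\phi\rangle+RB(\Phi,\Phi,\phi).
$$
The limit equations give
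$$\langle\dot v,\phi_h\rangle+\langle\ddot P-\mathcal LP,\operatorname{tr}\phi\rangle+\langle\partial_zv,\partial_z\phi_h\rangle=0.$$
Subtracting this identity,
$$
\rho(\phi)=\langle\dot{\mathbf r},\phi\rangle+\langle\partial_z\mathbf r,\partial_z\phi\rangle+\varepsilon^2\langle\nabla_x\Phi,\nabla_x\phi\rangle+R\langle\varepsilon\Phi_h\cdot\nabla_x\Phi+r_d\,\partial_z\Phi,\phi\rangle.
$$
By (4.4),
$$
|\rho(\phi)|\le C_w(1+R)\,\omega_\varepsilon\big(\|\phi\|+\|\nabla_\varepsilon\phi\|\big). \tag{4.5}
$$

Let $Y=(P,\dot P,\Phi)$ and $\mathbf e=\mathbf u-\Phi$. Direct differentiation gives
$$
\big[\tfrac12|Y|_E^2\big]_0^t=\int_0^t\big(\rho(\Phi)-\|\nabla_\varepsilon\Phi\|^2\big).
$$
Testing (4.2) with $\Phi$, and using $\frac d{dt}\mathfrak a(U,P)=\mathfrak a(U,\dot P)-\langle V,\mathcal LP\rangle$, gives
$$
\big[(y,Y)_E\big]_0^t=\int_0^t\big(\rho(\mathbf u)-2\langle\nabla_\varepsilon\mathbf u,\nabla_\varepsilon\Phi\rangle-RB(\mathbf u,\mathbf u,\Phi)-RB(\Phi,\Phi,\mathbf u)\big).
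$$
By antisymmetry, $B(\mathbf u,\mathbf u,\Phi)+B(\Phi,\Phi,\mathbf u)=B(\mathbf e,\mathbf e,\Phi)$. Combining these identities with (4.1), we obtain
$$
\big[\tfrac12|y-Y|_E^2\big]_0^t+\int_0^t\|\nabla_\varepsilon\mathbf e\|^2\le\int_0^t\big(RB(\mathbf e,\mathbf e,\Phi)-\rho(\mathbf e)\big).
$$

Now $|B(\mathbf e,\mathbf e,\Phi)|\le\|\Phi\|_\infty\|\mathbf e\|\|\nabla_\varepsilon\mathbf e\|$. By (4.5) and Young's inequality, $X=|y-Y|_E^2$ satisfies
$$
X(t)\le X(0)+C_w(1+R)^2\omega_\varepsilon^2+\int_0^t\big(1+R^2\|\Phi\|_\infty^2\big)X .
$$
Apply Gronwall's lemma, using $\|\Phi\|_\infty^2\le2\|v\|_\infty^2+C_w\omega_\varepsilon^2$. The $L^2$ norm of $U-P$ is controlled by integrating $V-\dot P$ in time, and $Y-w$ is controlled by (4.4). This gives (4.3). ∎

### 4.3 Proof of (a)

Let $\Pi_N$ be the Fourier projection onto $|\xi|\le N$. For $0<h\le1$, put
$$
\tilde w_0=\frac1h\int_0^hS_0(\tau)\Pi_Nw_0\,d\tau .
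$$
This datum is band-limited and lies in the domain of the generator. Its solution $\tilde w$ is therefore regular. Since such data are dense, the construction of $Y(0)$ above also shows that every $w_0$ is a limit of data in $\mathbf H_\varepsilon$.

Let $\bar R=\limsup R_\varepsilon$. Apply (4.3) to $\tilde w$ and use the boundedness of $S_0$ on $[0,T]$:
$$
\limsup_{\varepsilon\to0}\sup_{t\le T}\|y^\varepsilon-w\|_{\mathbf H}\le C_T\|w_0-\tilde w_0\|_{\mathbf H}\exp\Big(\bar R^2\int_0^T\|\tilde v\|_\infty^2\,dt\Big). \tag{4.6}
$$
If $\bar R=0$, we conclude by letting $h\to0$ and $N\to\infty$.

If $\bar R>0$, we control the exponential by a logarithmic estimate in the spirit of [BG]. Since $w_0\in\mathbf H^1$, the energy identity for $w$ and $\nabla_xw$ gives $v\in L^2(0,T+1;H^1_xH^1_z)$. For $d-1\le2$ and $N\ge2$,
$$\int_{|\xi|\le N}(1+|\xi|^2)^{-1}d\xi\lesssim\log N,$$
where $d\xi$ is Haar measure on the dual group. The Cauchy–Schwarz inequality thus gives, for $2\le N_0\le N$,
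$$
\|\Pi_Nv\|_\infty^2\lesssim\log N_0\,\|v\|_{H^1_xH^1_z}^2+\log N\,\|(1-\Pi_{N_0})v\|_{H^1_xH^1_z}^2 .
$$
Integrate in time, divide by $\log N$, and let first $N$ and then $N_0$ tend to infinity. Since $\tilde v$ is a time average of $\Pi_Nv$, we obtain, uniformly in $h$,
$$
\int_0^T\|\tilde v\|_\infty^2\le\int_0^{T+1}\|\Pi_Nv\|_\infty^2=o(\log N).
$$
Choose $h=h(N)$ so small that $\|w_0-\tilde w_0\|_{\mathbf H}\le2\|w_0\|_{\mathbf H^1}/N$. The right side of (4.6) is then $O(N^{-1+o(1)})$, which tends to zero. ∎

### 4.4 Proof of (b)

The solution $w$ is regular, and $\dot w$ is the limit solution with datum $(0,\mathcal LU_0,0)$. So both $v$ and $\dot v$ vanish initially.

**Upper bound.** Let $\eta=\min\{|z|,L\}$. The fluid component $f$ of a classical limit solution satisfies
$$
\langle\eta\dot f,\eta f\rangle=-\|\eta\,\partial_zf\|^2-2\langle\eta\,\partial_zf,\eta'f\rangle\le\|f\|^2. \tag{4.7}
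$$
By density, $\|\eta f(t)\|^2\le\|\eta f(0)\|^2+2\int_0^t\|f\|^2$ for all limit solutions. Apply this to $v$, $\dot v$ and their $x$-derivatives up to order three. The equality in (4.7) then bounds $\|\eta\,\partial_zv\|_{(3)}$ as well. Letting $L\to\infty$,
$$
\sup_{t\le T}\|(1+|z|)f\|_{(3)}<\infty\qquad\text{for } f\in\{v,\dot v,\partial_zv\}.
$$
In the variable $z$ we have
$$\|(1-e^{\varepsilon z})f\|\le\varepsilon\|zf\|,\qquad \|K_\varepsilon f\|\le\sqrt{\varepsilon/2}\,\|f\|_{L^1}\le\sqrt{\varepsilon/2}\,\|(1+|z|)f\|.$$
Hence $\omega_\varepsilon\le C\sqrt\varepsilon$, and (4.3) gives the upper bound.

**Lower bound.** Let $0\ne\varphi\in H^1(\Sigma)$. The field $\mathbf u(t)\in L^2_\sigma$ is orthogonal to
$$\varepsilon^{-1}\nabla_\varepsilon(e^{\varepsilon z}\varphi)=e^{\varepsilon z}(\nabla\varphi,\varphi),$$
whose norm is $\|\varphi\|_{H^1}/\sqrt{2\varepsilon}$. With $Q(t)=\int_{-\infty}^0v(t)\,dz$, it follows that
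$$
\liminf_{\varepsilon\to0}\varepsilon^{-1/2}\|\mathbf u(t)-(v(t),0)\|\ge\sqrt2\,\frac{|\langle Q(t),\nabla\varphi\rangle|}{\|\varphi\|_{H^1}} .
$$
It remains to show that $\operatorname{div}Q(t)\ne0$ for some $t\le T$.

Write $w=(P,\dot P,v)$. Since $\hat v=\widehat{\dot P}\,e^{\sqrt\lambda z}$, we have $\hat Q=\lambda^{-1/2}\widehat{\dot P}$. Thus
$$P(t)-U_0=\int_0^t\frac{Q(\tau)}{\sqrt{\pi(t-\tau)}}\,d\tau.$$
If $\operatorname{div}Q$ vanished on $[0,T]$, then $\operatorname{div}P$ would be constant in time there. Equation (1.2), with $\mathcal L$ in place of $\Delta_x$, would give $\Delta_x\operatorname{div}U_0=0$. Taking Fourier transforms, $\operatorname{div}U_0=0$, contrary to the assumption. ∎

### 4.5 Proof of (c)

The construction uses the lift-up mechanism [EP]: weak rolls across a shear flow redistribute its momentum. We drop the index $j$.

**The solutions.** Choose $N\in(2\pi/\ell)\mathbb N$ with $\kappa:=\varepsilon N\to1$, and fix a real $0\ne\zeta\in C_c^\infty(\mathbb R_-)$. Put
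$$
\mathbf b_0=\big(0,\,-\kappa^{-1}\zeta'(z)\sin Nx_2,\ \zeta(z)\cos Nx_2\big)\in\mathcal W,\qquad y(0)=(0,e_1,R^{-1}\mathbf b_0).
$$
Then $y(0)\to w_0$. The field $\mathbf b_0$ and its $\nabla_\varepsilon$-derivatives up to order two are uniformly bounded, and $\|\mathbf b_0\|$ is bounded below.

Run the construction of Lemma 5 with basis fields that are independent of $x_1$ and have the form $(\phi_1,0,0)$ or $(0,\phi_2,\phi_3)$. The limit is a Leray–Hopf solution. Indeed, for an $x_1$-independent $y$, replacing a test field by its $x_1$-average changes no term in (4.2), and that average is a sum of fields of the two types.

On such fields $\mathfrak a$ does not couple $U_1$ to $U_2$. So $(U_2,V_2,u_2,u_3)$ has its own energy identity at the Galerkin level. Consequently $\mathbf b=R\,(0,u_2,u_3)$ satisfies
$$
\nabla_\varepsilon\cdot\mathbf b=0,\qquad\|\mathbf b(t)\|\le\|\mathbf b_0\|\le C .
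$$

**The rolls persist.** Testing (4.2) with $R\mathbf b_0$, which has zero trace, gives
$$
\frac d{dt}\langle\mathbf b,\mathbf b_0\rangle=\langle\mathbf b,\Delta_\varepsilon\mathbf b_0\rangle+B(\mathbf b,\mathbf b_0,\mathbf b)=O(1).
$$
It suffices to prove (c) for small $T$. We may therefore assume that $\langle\mathbf b,\mathbf b_0\rangle\ge c>0$ on $[0,T]$, uniformly along the sequence.

Let $\beta(t,z)=\int_\Sigma b_3\cos Nx_2\,dx$. Incompressibility gives $\partial_z\beta=-\kappa\int_\Sigma b_2\sin Nx_2\,dx$, and so
$$
\int_{-\infty}^0\beta\,(\zeta-\kappa^{-2}\zeta'')\,dz=\langle\mathbf b,\mathbf b_0\rangle\ge c\qquad\text{on }[0,T]. \tag{4.8}
$$

**Convergence would force them to vanish.** The fluid component of $w$ is $\theta(t,z)e_1$, where $\theta$ solves the heat equation. Its boundary value is the membrane velocity, which is continuous and starts at $1$. After decreasing $T$, the function $\theta(t,\cdot)\in H^1(\mathbb R_-)$ is therefore nonconstant for almost every $t\in(0,T)$. It is real analytic in $z$, so $\partial_z\theta\ne0$ almost everywhere on $(0,T)\times\mathbb R_-$.

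Suppose that $u_1\to\theta$ in $L^2((0,T)\times\Omega)$ along a subsequence. We may also assume $\beta\rightharpoonup\beta_*$ in $L^2((0,T)\times\mathbb R_-)$. For $\varphi\in C_c^\infty((0,T)\times\mathbb R_-)$, put $\psi=\varphi\cos Nx_2$ and test (4.2) with $\psi e_1$:
$$
\int_0^T\!\!\int_\Omega u_1\big(\dot\psi+\Delta_\varepsilon\psi+\mathbf b\cdot\nabla_\varepsilon\psi\big)=0 .
$$
The bracket is bounded in $L^2$, so replacing $u_1$ by $\theta$ changes the integral by $o(1)$. After this replacement the first two terms vanish on integration in $x_2$. Since $\nabla_\varepsilon\cdot\mathbf b=0$, the third equals $-\iint\varphi\,\beta\,\partial_z\theta\,dz\,dt$.

Passing to the limit gives $\beta_*\partial_z\theta=0$, and hence $\beta_*=0$. This contradicts (4.8) integrated over $[0,T]$. ∎

## References

- **[BG]** H. Brezis, T. Gallouët, Nonlinear Schrödinger evolution equations, *Nonlinear Anal.* 4 (1980), 677–681.
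- **[C]** I. Chueshov, A global attractor for a fluid–plate interaction model accounting only for longitudinal deformations of the plate, arXiv:1002.3127.
- **[EP]** T. Ellingsen, E. Palm, Stability of linear flow, *Phys. Fluids* 18 (1975), 487–488.
- **[K]** T. Kato, Remarks on zero viscosity limit for nonstationary Navier–Stokes flows with boundary, in *Seminar on Nonlinear Partial Differential Equations*, Springer, 1984, 85–98.
- **[KN]** J. Kappler, R. R. Netz, Multiple surface wave solutions on linear viscoelastic media, *EPL* 112 (2015), 19002.
- **[KSSN]** J. Kappler, S. Shrivastava, M. F. Schneider, R. R. Netz, Nonlinear fractional waves at elastic interfaces, *Phys. Rev. Fluids* 2 (2017), 114804.
- **[MNZ]** A. Mielke, R. R. Netz, S. Zendehroud, A rigorous derivation and energetics of a wave equation with fractional damping, *J. Evol. Equ.* 21 (2021), 3079–3102; arXiv:2004.11830.
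- **[S]** J. Serrin, The initial value problem for the Navier–Stokes equations, in *Nonlinear Problems*, Univ. of Wisconsin Press, 1963, 69–98.
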